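\documentclass[]{article}
\usepackage[letterpaper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Tight bounds for the number of lines in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lines in $3$-uniform hypergraphs were introduced by Chen and Chv\'atal in connection with the De Bruijn--Erd\H{o}s theorem. They showed that the least number $m(n)$ of lines in such a hypergraph with $n$ vertices and no universal line lies between $\log_2 n$ and $2^{O(\sqrt{\log n})}$, and left its order of growth open. We solve this problem by proving that
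\[
m(n)=\min_{d\in\mathbb{N}}\left(2^d+d\,n^{1/d}\right)+O\big((\log n)^{3/2}\big).
\]
Thus $m(n)$ has order $(\log n)^{1/4}\,2^{\sqrt{\log_2 n}}$, and the construction of Chen and Chv\'atal is asymptotically optimal. The proof treats the lines through a fixed vertex like the coincidence family of a codeword. We also determine, up to an absolute constant factor, the logarithm of the least number of lines when every line has at most $k$ vertices.
\end{abstract}

\section{Introduction}

By a theorem of De Bruijn and Erd\H{o}s~\cite{DBE}, $n$ points in the plane that are not all collinear determine at least $n$ lines. Chen and Chv\'atal~\cite{CC} asked whether the same holds in every finite metric space, where three points are collinear if one of the triangle inequalities between them is an equality. Their question has generated a large literature, for which we refer to the survey~\cite{survey}. For general metric spaces, a lower bound $\Omega(n^{1/2})$ was proved in~\cite{ACHKS} and improved to $\Omega(n^{2/3})$ by Huang~\cite{Huang}.

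The lines of a metric space depend only on its collinear triples. Chen and Chv\'atal therefore also posed the problem for an arbitrary set of triples, and this is the version studied here. We call a $3$-uniform hypergraph a \emph{$3$-graph}. All logarithms are to base $2$.

\begin{definition}[\cite{CC}]
Let $H=(V,E)$ be a $3$-graph. The \emph{line} determined by distinct vertices $u,v$ is the set
\[
\overline{uv}=\{u,v\}\cup\{w\in V:\{u,v,w\}\in E\}.
\]
A line is \emph{universal} if it equals $V$. For $2\le k<n$, let $m(n,k)$ be the least number of distinct lines in a $3$-graph on $n$ vertices in which every line has at most $k$ vertices. We write $m(n):=m(n,n-1)$.
\end{definition}

\subsection{Hypergraphs without a universal line}

The De Bruijn--Erd\H{o}s bound remains true for several classes of $3$-graphs~\cite{BBCCCCFZ}. In general it fails badly.

\begin{theorem}[\cite{CC}]\label{thm:CC}
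If $d\ge 2$ and $2\le n-d\le a^d$ for integers $n,d,a\geq 2$, then $m(n)\le 2^d+da$. Consequently $m(n)\le 2^{O(\sqrt{\log n})}$.
\end{theorem}

The construction is short, and it suggests our proof. Take a code $U\subseteq[a]^d$ of size $n-d$ and the set $P=[d]$ of its positions, and let $V=U\cup P$. The edges are the triples inside $U$, the triples inside $P$, and the triples $\{u,v,i\}$ with $u,v\in U$, $i\in P$ and $u_i=v_i$. For $u,v\in U$ and $i,j\in P$ we have
\begin{equation}\label{eq:example}
\overline{uv}=U\cup\{i\in P:u_i=v_i\},\qquad
\overline{ui}=\{i\}\cup\{v\in U:v_i=u_i\},\qquad
\overline{ij}=P.
\end{equation}
There are at most $2^d-1$, $da$ and $1$ lines of the three kinds, and none is universal.

In the other direction, Chen and Chv\'atal proved that $m(n)\ge\log n$, and they left the order of growth of $m(n)$ as an open problem. To our knowledge, the best lower bound so far is due to Aboulker, Bondy, Chen, Chiniforooshan, Chv\'atal and Miao.

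\begin{theorem}[\cite{ABCCCM}]\label{thm:AB}
$m(n)\ge(2-o(1))\log n$.
\end{theorem}

Our first result replaces this logarithmic bound by one that matches Theorem~\ref{thm:CC} in the exponent.

\begin{theorem}\label{thm:general}
If a $3$-graph has $n\ge 3$ vertices, $m$ lines and no universal line, then
\[
n\le\sum_{i=0}^{\lfloor\log(m+1)\rfloor}\binom{m}{i}.
\]
In particular, $m(n)\ge 2^{\sqrt{\log n}}-1$ for every $n\ge3$.
\end{theorem}

A finer analysis shows that the two terms $2^d$ and $da$ in Theorem~\ref{thm:CC} are both necessary. Define
\[
G(n):=\min\left\{2^d+d\,n^{1/d}: d\text{ is a positive integer}\right\}.
\]
Our main result determines $m(n)$ up to a polylogarithmic additive error.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
\[
G(n)-C(\log n)^{3/2}\le m(n)\le G(n)+C(\log n)^{1/2}.
\]
\end{theorem}

Evaluating $G(n)$ gives an explicit asymptotic formula.

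\begin{corollary}\label{cor:main}
Let $\eta=\eta(n)$ be the distance from $\sqrt{\log n}+\frac14\log\log n$ to the nearest integer. Then
\[
m(n)=\left(2^{\eta}+2^{-\eta}+o(1)\right)(\log n)^{1/4}\,2^{\sqrt{\log n}}.
\]
\end{corollary}

The leading factor does not converge: it oscillates between $2$ and $3/\sqrt2\approx2.12$.

One step of our proof resembles the method used by Zhao and Zhang~\cite{ZZ} for wide-sense frameproof codes, which builds on work of Stinson and Wei~\cite{SW}. They fix a codeword and record its \emph{coincidence sets}, the sets of positions at which it agrees with each other codeword. They then apply extremal set theory to this family, changing the fixed codeword when another one is more useful. The lines of the first kind in~\eqref{eq:example} are precisely coincidence sets, with $U$ added. We treat an arbitrary $3$-graph as a code in which every vertex is both a codeword and a position, the symbol of $u$ at position $w$ being the line $\overline{uw}$. A change of base vertex then turns a polynomial that recognizes the universal line into a polynomial that recognizes a single vertex.

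To bound the degree of this polynomial we use the well-known theory of standard monomials~\cite{ARS,MR}. The final step, bounding the rank of an identity matrix, is in the spirit of the Graham--Pollak theorem~\cite{GP}.

\subsection{Hypergraphs with short lines}

Every pair of vertices lies on a line, so $m(n,k)\ge\binom n2/\binom k2$, as noted in~\cite{CC}. Our last result shows that this count is far from the truth when $k=n^{1-o(1)}$, and gives the order of $\log m(n,k)$ in the whole range.

\begin{theorem}\label{thm:short}
There are absolute constants $c_1,c_2>0$ such that, for all $2\le k<n$,
\[
c_1\sqrt{\log n\cdot\log(2n/k)}\le\log m(n,k)\le c_2\sqrt{\log n\cdot\log(2n/k)}.
\]
\end{theorem}

For example, $2^{O(\sqrt{\log n})}$ lines still suffice when no line may contain more than one percent of the vertices.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:coincidence} sets up coincidence families in $3$-graphs and proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:short} in Section~\ref{sec:short}. Some remarks and open problems appear in Section~\ref{sec:conclusion}.

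\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$, and we identify $\R^V$ with the space of real functions on a finite set $V$. All implied constants are absolute.

\subsection{Down-sets and shadows}

A family $\Delta\subseteq2^V$ is a \emph{down-set} if it contains all subsets of each of its members. We use the following case of the Kruskal--Katona theorem.

\begin{theorem}[\cite{Katona,Kruskal}]\label{thm:KK}
Let $x\ge j\ge i\ge0$ be integers. A down-set with at least $\binom xj$ members of size $j$ has at least $\binom xi$ members of size $i$.
\end{theorem}

A down-set with $M$ members has no member of size greater than $\log M$. It also has few members of nearly that size.

\begin{lemma}\label{lem:few}
Let $\Delta$ be a down-set with $M$ members, and suppose that $L:=\log M\ge13$. Then at most $6(L+7)^7$ members of $\Delta$ have size greater than $L-6$.
\end{lemma}

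\begin{proof}
Let $j$ be one of the six integers with $L-6<j\le L$, so that $j\ge7$. If $\Delta$ had at least $\binom{j+7}{j}$ members of size $j$, then Theorem~\ref{thm:KK} would give
\[
M\ge\sum_{i=0}^{j}\binom{j+7}{i}\ge2^{j+6}>M.
\]
Hence $\Delta$ has fewer than $\binom{j+7}{7}\le(L+7)^7$ members of size $j$.
\end{proof}

\subsection{Standard monomials}

For $S\subseteq V$ let $x^S=\prod_{w\in S}x_w$, regarded as a function of $x\in\{0,1\}^V$, with $x^\emptyset=1$. The next lemma is standard (see~\cite{ARS,MR}). We include a proof because the number of singletons will be important.

\begin{lemma}\label{lem:standard}
Let $\cX\subseteq\{0,1\}^V$ contain the zero vector, and let $\rho$ be the dimension of its real linear span. There is a down-set $\Delta\subseteq2^V$ such that
\begin{itemize}
\item[i)] the functions $x^S$ with $S\in\Delta$ form a basis of $\R^{\cX}$, and so $|\Delta|=|\cX|$;
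\item[ii)] $\Delta$ contains exactly $\rho$ singletons.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $V$ with $[n]$. Order its subsets by size, breaking ties by the value of $\sum_{w\in S}2^w$, and denote this order by $\prec$. Let $\Delta$ consist of the sets $S$ such that, on $\cX$, the function $x^S$ is not a linear combination of the functions $x^T$ with $T\prec S$. The functions $x^S$ with $S\subseteq V$ span $\R^{\cX}$, so i) holds.

Suppose that $S\notin\Delta$, say $x^S=\sum_{T\prec S}c_Tx^T$ on $\cX$, and let $w\notin S$. Multiplying by $x_w$ gives $x^{S\cup\{w\}}=\sum_{T\prec S}c_Tx^{T\cup\{w\}}$ on $\cX$. Here $T\cup\{w\}\prec S\cup\{w\}$: if $w\in T$ the first set is smaller, and otherwise adding $w$ to both sets preserves their order. Thus $S\cup\{w\}\notin\Delta$, and $\Delta$ is a down-set.

The members of $\Delta$ of size at most one give a basis for the span of the constant function and the coordinate functions on $\cX$. The coordinate functions span a space of dimension $\rho$. They all vanish at $0\in\cX$, so this space does not contain the constant function $1$. This proves ii).
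\end{proof}

\subsection{Products of subspaces}

For subspaces $Y_1,\dots,Y_s$ of $\R^V$, let $Y_1\cdots Y_s$ be the span of the pointwise products $f_1\cdots f_s$ with $f_j\in Y_j$. The empty product is the space of constant functions. This operation is commutative, distributes over sums of subspaces, and satisfies $\dim(Y_1\cdots Y_s)\le\prod_j\dim Y_j$.

We shall also use Maclaurin's inequality~\cite{HLP}: for nonnegative reals $y_1,\dots,y_s$ and $0\le a\le s$,
\begin{equation}\label{eq:maclaurin}
\sum_{A\subseteq[s],\,|A|=a}\ \prod_{j\in A}y_j\le\binom sa\left(\frac{y_1+\dots+y_s}{s}\right)^a.
\end{equation}

\section{Lines and coincidence families}\label{sec:coincidence}

Let $H=(V,E)$ be a $3$-graph with $n\geq 3$ vertices, $m$ lines and no universal line. Put
\[
M:=m+1,\qquad L:=\log M.
\]
For $u,v\in V$, not necessarily distinct, define $\chi_{uv}\in\{0,1\}^V$ by
\[
\chi_{uv}(w)=
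\begin{cases}
1,&\text{if $u,v,w$ are distinct and }\{u,v,w\}\notin E,\\
0,&\text{otherwise.}
\end{cases}
\]
Then $\chi_{uu}=0$, and for $u\ne v$ the vector $\chi_{uv}$ is the indicator of $V\setminus\overline{uv}$. As no line is universal,
\begin{equation}\label{eq:zero}
\chi_{uv}=0\quad\text{if and only if}\quad u=v.
\end{equation}
In particular, the set $\cX:=\{\chi_{uv}:u,v\in V\}$ has exactly $M$ elements. The definition is symmetric in the three vertices, which allows us to change the base vertex:
\begin{equation}\label{eq:sym}
\chi_{uv}(w)=\chi_{uw}(v)=\chi_{vw}(u).
\end{equation}

By analogy with~\cite{ZZ}, we call $\cX_w:=\{\chi_{uw}:u\in V\}$ the \emph{coincidence family} of the vertex $w$. Let $W_w\subseteq\R^V$ be its linear span. Let $\cA_w$ be the space of functions $f\in\R^V$ such that $f(v)=f(v')$ whenever $\chi_{vw}=\chi_{v'w}$.

\begin{lemma}\label{lem:algebra}
For every $w\in V$, the space $\cA_w$ is closed under pointwise multiplication, contains $W_w$, and has dimension at most $M$.
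\end{lemma}

\begin{proof}
The space $\cA_w$ consists of the functions that are constant on each fibre of the map $v\mapsto\chi_{vw}$. So it is closed under multiplication and has dimension $|\cX_w|\le M$. By~\eqref{eq:sym}, the value $\chi_{uw}(v)=\chi_{vw}(u)$ depends on $v$ only through $\chi_{vw}$. Hence $\chi_{uw}\in\cA_w$ for every $u$.
\end{proof}

Let $\rho$ be the dimension of the span of $\cX$, and fix a down-set $\Delta$ given by Lemma~\ref{lem:standard} for $\cX$. It has $M$ members, exactly $\rho$ of which are singletons, and all its members have size at most $L$. Write $\delta_u\in\R^V$ for the indicator of the vertex $u$.

\begin{lemma}\label{lem:key}
There are real numbers $c_S$, $S\in\Delta$, such that for every $u\in V$,
\[
\delta_u=\sum_{S\in\Delta}c_S\prod_{w\in S}\chi_{uw}.
\]
\end{lemma}

\begin{proof}
Consider the function on $\cX$ that equals $1$ at the zero vector and $0$ elsewhere. By Lemma~\ref{lem:standard}, it can be written as $\sum_{S\in\Delta}c_Sx^S$. Evaluate it at $x=\chi_{uv}$. By~\eqref{eq:zero} and~\eqref{eq:sym},
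\[
\delta_u(v)=\sum_{S\in\Delta}c_S\prod_{w\in S}\chi_{uv}(w)=\sum_{S\in\Delta}c_S\prod_{w\in S}\chi_{uw}(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $d=\lfloor L\rfloor$. Each product $\prod_{w\in S}\chi_{uw}$ in Lemma~\ref{lem:key} is either zero or the indicator of the complement of a union of at most $d$ lines. There are at most $\sum_{i=0}^d\binom mi$ such indicators, and by Lemma~\ref{lem:key} they span $\R^V$. Therefore
\[
n\le\sum_{i=0}^d\binom mi\le M^d\le2^{L^2}.
\]
This also gives $m+1=2^L\ge2^{\sqrt{\log n}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation of Section~\ref{sec:coincidence}. For $S\subseteq V$, let $W_S:=\prod_{w\in S}W_w$. By Lemma~\ref{lem:key}, the spaces $W_S$ with $S\in\Delta$ together span $\R^V$, so
\begin{equation}\label{eq:sum}
n\le\sum_{S\in\Delta}\dim W_S.
\end{equation}

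Two improvements on the proof of Theorem~\ref{thm:general} are needed. First, we show that $\dim W_S$ is at most about $(\rho/s)^s$ when $|S|=s$, as if the $s$ coincidence families had to divide the $\rho$ available dimensions among themselves. Second, a member of $\Delta$ of size $d$ forces $\rho$ to be at most about $m-2^d$.

\begin{lemma}\label{lem:product}
Let $S\subseteq V$ have size $s\ge1$, and let $R\ge\rho$ be a real number with $R^2\ge8s^4M$. Then
\[
\dim W_S\le\left(1+\frac{16s^4M}{R^2}\right)\left(\frac Rs\right)^s.
\]
\end{lemma}

\begin{proof}
Write $S=\{w_1,\dots,w_s\}$. For $j\in[s]$, choose a subspace $Y_j\subseteq W_{w_j}$ such that
\[
W_{w_1}+\dots+W_{w_j}=(W_{w_1}+\dots+W_{w_{j-1}})\oplus Y_j,
\]
and put $y_j=\dim Y_j$. The space $Y=Y_1\oplus\dots\oplus Y_s$ contains every $W_{w_j}$ and lies in the span of $\cX$. Hence $y_1+\dots+y_s\le R$ and
\[
W_S\subseteq Y^s=\sum_{k_1+\dots+k_s=s}Y_1^{k_1}\cdots Y_s^{k_s},
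\]
where the $k_j$ are nonnegative integers and powers denote products of subspaces.

Given $(k_1,\dots,k_s)$, let $A=\{j:k_j=1\}$ and $B=\{j:k_j\ge2\}$. For $j\in B$, Lemma~\ref{lem:algebra} gives $Y_j^{k_j}\subseteq\cA_{w_j}$. So the corresponding summand lies in
\[
\prod_{j\in A}Y_j\cdot\prod_{j\in B}\cA_{w_j}.
\]
This space depends only on the pair $(A,B)$ and has dimension at most $M^{|B|}\prod_{j\in A}y_j$. Moreover, either $A=[s]$ and $B=\emptyset$, or $b:=|B|\ge1$ and $c:=s-|A|\ge2b$.

Put $x=R/s$. By~\eqref{eq:maclaurin}, the sum of $\prod_{j\in A}y_j$ over the sets $A$ of size $s-c$ is at most $\binom sc x^{s-c}\le s^cx^{s-c}$. For each such $A$ there are at most $2^c$ choices of $B$. With $\theta:=2s/x=2s^2/R$, we obtain
\[
\dim W_S\le x^s\Bigg(1+\sum_{b\ge1}M^b\sum_{c\ge2b}\theta^c\Bigg).
\]
The hypothesis on $R$ says that $M\theta^2\le1/2$, and in particular $\theta\le1/2$. So the double sum is at most
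\[
2\sum_{b\ge1}(M\theta^2)^b\le4M\theta^2=\frac{16s^4M}{R^2}.\qedhere
\]
\end{proof}

Next we bound $n$ in terms of $m$. Define
\[
F(m):=\max\left\{\left(\frac{m-2^d}{d}\right)^d: d\text{ is a positive integer with }2^d\le m\right\}.
\]
Taking $d=\lfloor L\rfloor-1$ shows that, for large $m$,
\begin{equation}\label{eq:Flower}
F(m)\ge\left(\frac{M}{3L}\right)^{L-2}.
\end{equation}

\begin{proposition}\label{prop:F}
If a $3$-graph has $n$ vertices, $m$ lines and no universal line, and $m$ is sufficiently large, then
\[
n\le\left(1+O\!\left(\frac{L^4}{M}\right)\right)F(m).
\]
\end{proposition}

\begin{proof}
Let $R=\max\{\rho,M/64\}$, so that $R\le M$. Define $g(s)=(R/s)^s$ for real $s>0$, and $g(0)=1$. Since $m$ is large, $g$ is increasing on $[0,L]$ and $R^2\ge8L^4M$. By~\eqref{eq:sum} and Lemma~\ref{lem:product},
\[
n\le\left(1+\frac{2^{16}L^4}{M}\right)\sum_{S\in\Delta}g(|S|).
\]
It therefore suffices to prove that
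\begin{equation}\label{eq:goal}
\sum_{S\in\Delta}g(|S|)\le\left(1+O(L^4/M)\right)F(m).
\end{equation}

If $\rho<M/64$, then the left side of~\eqref{eq:goal} is at most $M\left(M/(64L)\right)^L$. By~\eqref{eq:Flower} and $M=2^L$, the ratio of this number to $F(m)$ is at most $M^3(3/64)^L=(3/8)^L<1$, and we are done. From now on we assume that $R=\rho\ge M/64$.

Call a member of $\Delta$ \emph{small} if its size is at most $L-6$, and \emph{large} otherwise. The small members contribute at most
\[
M\left(\frac{M}{L-6}\right)^{L-6}\le e^6M\left(\frac ML\right)^{L-6}.
\]
By~\eqref{eq:Flower}, the ratio of this number to $F(m)$ is at most $e^6L^43^L/M^3\le e^6L^4/M$. So we may assume that there are large members, and it remains to bound their contribution.

Let $D\in\Delta$ be a member of maximum size, and put $d=|D|$. Then $L-6<d\le L$. The family $\Delta$ contains the $2^d$ subsets of $D$ and $\rho-d$ further singletons. As $|\Delta|=m+1$, it follows that
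\begin{equation}\label{eq:budget}
m-2^d\ge\rho-d-1>0.
\end{equation}

\textbf{Case 1.} Every large member of $\Delta$ is a subset of $D$. For integers $1\le s\le d$ we have $g(s-1)/g(s)\le es/\rho\le eL/\rho$. Hence the large members contribute at most
\[
\sum_{i=0}^d\binom di g(d-i)\le\left(1+\frac{eL}{\rho}\right)^dg(d)=\left(1+O(L^2/M)\right)g(d).
\]
By~\eqref{eq:budget},
\[
g(d)=\left(\frac\rho d\right)^d\le\left(\frac{\rho}{\rho-d-1}\right)^d\left(\frac{m-2^d}{d}\right)^d\le\left(1+O(L^2/M)\right)F(m).
\]
This proves~\eqref{eq:goal} in Case 1.

\textbf{Case 2.} Some large member $D'$ contains a vertex $z\notin D$. The subsets of $D'$ that properly contain $\{z\}$ belong to $\Delta$, and they were not counted in~\eqref{eq:budget}. Their number is $2^{|D'|-1}-1>M/128-1$. Since $\rho\le M$ and $m$ is large,
\[
m-2^d\ge\rho+\frac{M}{128}-d-2\ge1.005\,\rho.
\]
Thus $g(d)\le1.005^{-d}F(m)$. By Lemma~\ref{lem:few}, the large members contribute at most
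\[
6(L+7)^7\cdot1.005^{-(L-6)}F(m),
\]
which is less than $F(m)$ for large $m$. This proves~\eqref{eq:goal} in Case 2.
\end{proof}

It remains to invert this bound and to evaluate $G(n)$.

\begin{lemma}\label{lem:G}
Let $t=\sqrt{\log n}$, and let $\eta$ be the distance from $t+\frac12\log t$ to the nearest integer. For large $n$, the minimum defining $G(n)$ is attained at an integer $d$ with $|d-t-\frac12\log t|\le2$, and
\[
G(n)=\left(2^\eta+2^{-\eta}+o(1)\right)\sqrt t\,2^t.
\]
\end{lemma}

\begin{proof}
The function $h(d)=2^d+d\,2^{t^2/d}$ is convex for real $d>0$. Let $d=t+\frac12\log t+y$ with $|y|\le2$. Then
\[
\frac{t^2}{d}=2t-d+\frac{(d-t)^2}{d}=t-\tfrac12\log t-y+o(1),
\]
and so $h(d)=(2^y+2^{-y}+o(1))\sqrt t\,2^t$, uniformly in $y$.

The least and the greatest integer in this range have $|y|\ge1$, so that $2^y+2^{-y}\ge5/2$. An integer between them has $|y|=\eta\le1/2$, so that $2^y+2^{-y}\le3/\sqrt2<5/2$. By convexity, the minimum of $h$ over all positive integers is attained inside the range. The formula follows because $2^y+2^{-y}$ increases with $|y|$.
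\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $d$ attain the minimum in $G(n)$, and apply Theorem~\ref{thm:CC} with $a=\lceil n^{1/d}\rceil$. By Lemma~\ref{lem:G},
\[
m(n)\le G(n)+d=G(n)+O\big(\sqrt{\log n}\big).
\]

For the lower bound, take a $3$-graph with $n$ vertices, $m=m(n)$ lines and no universal line. Theorem~\ref{thm:general} shows that $m\to\infty$ as $n\to\infty$, and the upper bound just proved shows that $L=O(\sqrt{\log n})$. Now let $d$ attain the maximum in $F(m)$. Since $F(m)\le M^d$, inequality~\eqref{eq:Flower} gives $d\ge L/2$ for large $n$. Taking $d$-th roots in Proposition~\ref{prop:F}, we get
\[
d\,n^{1/d}\le\left(1+O\!\left(\frac{L^4}{dM}\right)\right)(m-2^d)\le m-2^d+O(L^3).
\]
Therefore
\[
m\ge2^d+d\,n^{1/d}-O(L^3)\ge G(n)-O\big((\log n)^{3/2}\big).
\]
This proves the theorem. The corollary follows from the theorem and Lemma~\ref{lem:G}, since $\frac12\log t=\frac14\log\log n$ and $\sqrt t=(\log n)^{1/4}$.
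\end{proof}

\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

Throughout this section, put $r=n/k$ and $\lambda=\log(2r)$, so that $1<\lambda\le\log n$. When the lines are short, a few well-chosen base vertices already tell all the vertices apart.

\begin{proposition}\label{prop:shortlower}
If a $3$-graph has $n$ vertices and $m$ lines, each with at most $k<n$ vertices, then $n\le(m+1)^d$, where $d=\lfloor\log m/\log r\rfloor+1$.
\end{proposition}

\begin{proof}
Choose $d$ vertices independently and uniformly at random. The probability that some line contains all of them is at most $mr^{-d}<1$. So there are vertices $w_1,\dots,w_d$ that do not lie on a common line.

Suppose that distinct vertices $u,v$ satisfy $\chi_{uw_i}=\chi_{vw_i}$ for every $i\in[d]$. By~\eqref{eq:sym},
\[
\chi_{uv}(w_i)=\chi_{uw_i}(v)=\chi_{vw_i}(v)=0.
\]
Then every $w_i$ lies on $\overline{uv}$, a contradiction. Hence $u\mapsto(\chi_{uw_1},\dots,\chi_{uw_d})$ is an injection from $V$ to $\cX^d$.
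\end{proof}

For the upper bound we modify the construction~\eqref{eq:example}. The vertex set is split into parts. Each part is a subset of a Reed--Solomon code, and the other parts serve as its positions.

\begin{proposition}\label{prop:shortupper}
Let $j\ge2$ be an integer with $2j\le k<n$, and let $p=\lceil2jr\rceil$. Then
\[
m(n,k)\le(9r)^j+4p^2\max\{p^2,n^{2/j}\}.
\]
\end{proposition}

\begin{proof}
Note that $j\le p\le n$ and $p\le3jr$. Split a set $V$ of $n$ vertices into parts $U_1,\dots,U_p$, each of size at most $\lceil n/p\rceil\le2n/p\le k/j$. Let $q$ be the least power of two with $q\ge\max\{p,n^{1/j}\}$. Choose distinct elements $\alpha_1,\dots,\alpha_p\in\mathbb{F}_q$, and identify the vertices with distinct polynomials over $\mathbb{F}_q$ of degree less than $j$. This is possible because $q^j\ge n$.

The edges are the triples inside a part, together with the triples $\{u,v,w\}$ such that $u,v\in U_a$, $w\in U_b$, $a\ne b$ and $u(\alpha_b)=v(\alpha_b)$. There are two kinds of lines.

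If $u,v\in U_a$ are distinct, then $\overline{uv}$ is the union of $U_a$ and the parts $U_b$ with $u(\alpha_b)=v(\alpha_b)$. The polynomial $u-v$ has at most $j-1$ roots, so this line is a union of at most $j$ parts and has at most $k$ vertices. The number of such lines is at most
\[
\sum_{i=0}^j\binom pi\le\left(\frac{ep}{j}\right)^j\le(9r)^j.
\]

If $u\in U_a$ and $w\in U_b$ with $a\ne b$, then
\[
\overline{uw}=\{u'\in U_a:u'(\alpha_b)=u(\alpha_b)\}\cup\{w'\in U_b:w'(\alpha_a)=w(\alpha_a)\}.
\]
This line has at most $2k/j\le k$ vertices, and it is determined by $a$, $b$, $u(\alpha_b)$ and $w(\alpha_a)$. So there are at most $p^2q^2\le4p^2\max\{p^2,n^{2/j}\}$ such lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $m=m(n,k)$ and $L=\log(m+1)$. The lines cover the vertex set, so $m\ge r>1$. In particular $m\ge2$ and $L\le2\log m$.

If $r\le2$, then $\lambda\le2$, and Theorem~\ref{thm:general} gives $L^2\ge\log n\ge\frac12\lambda\log n$. If $r>2$, then the integer $d$ in Proposition~\ref{prop:shortlower} is at most $2L/\log r\le4L/\lambda$, and so $\log n\le4L^2/\lambda$. In both cases
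\[
\log m\ge\tfrac14\sqrt{\lambda\log n}.
\]

For the upper bound, let $j=\lceil\sqrt{(\log n)/\lambda}\,\rceil+1$, so that $2\le j\le3\sqrt{(\log n)/\lambda}$. If $k<2j$, then $k<6\sqrt{\log n}$, and hence $\lambda=\Omega(\log n)$. In this case the $3$-graph without edges, which has $\binom n2$ lines of size two, gives the required bound. If $k\ge2j$, apply Proposition~\ref{prop:shortupper}. Since $\log p\le\log(3jr)=O(j\lambda)$, we obtain
\[
\log m=O\!\left(j\lambda+\frac{\log n}{j}\right)=O\big(\sqrt{\lambda\log n}\big).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined $m(n)$ up to an additive error of order $(\log n)^{3/2}$. The largest loss in the proof occurs in Lemma~\ref{lem:product}, in the terms that arise when the spaces $W_w$ with $w\in S$ are not linearly independent. Removing it would be a first step towards an exact result.

\begin{problem}
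Is $m(n)=G(n)+O(\sqrt{\log n})$? What is the exact value of $m(n)$ for large $n$?
\end{problem}

For short lines, the constant in the exponent remains open. Suppose that $n/k\to\infty$ and $\log(n/k)=o(\log n)$. Proposition~\ref{prop:shortlower}, together with Proposition~\ref{prop:shortupper} for $j=\lceil\sqrt{2\log n/\log(n/k)}\,\rceil$, gives
\[
1-o(1)\le\frac{\log m(n,k)}{\sqrt{\log n\cdot\log(n/k)}}\le\sqrt2+o(1).
\]

\begin{problem}
Determine the asymptotic value of this ratio.
\end{problem}

Our results do not decide the question of Chen and Chv\'atal for metric spaces. They do show that a $3$-graph can have $n^{o(1)}$ lines, none of them universal, only if its lines shatter large sets, as they shatter $P$ in~\eqref{eq:example}. Recall that a family \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family.

\begin{proposition}
Let $H=(V,E)$ be a $3$-graph with $n\geq 3$ vertices, $m$ lines and no universal line. If the family consisting of the lines and $V$ shatters no set of size $d+1$, then $n\le\sum_{i=0}^d\binom mi$.
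\end{proposition}

\begin{proof}
Let $\Delta$ be the down-set constructed in the proof of Lemma~\ref{lem:standard} for $\cX$. Suppose that $S\subseteq V$ is not shattered, and let $T\subseteq S$ be a subset that does not occur as an intersection. Then
\[
\prod_{w\in T}(1-x_w)\prod_{w\in S\setminus T}x_w
\]
vanishes on $\cX$. Expanding this product expresses $x^S$ on $\cX$ through monomials of smaller degree, so $S\notin\Delta$. Hence every member of $\Delta$ has size at most $d$, and the proof of Theorem~\ref{thm:general} applies with this value of $d$.
\end{proof}

\end{document}
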